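# A short proof of the obstruction theorem for limiting densities below 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every δ < 3/2, Kominatos, Mahmoud and Thilikos determined the finitely many minimal minor-closed classes of limiting density greater than δ. Their proof uses the Erdős–Pósa property of planar minors. We give a short elementary proof. In a class that contains none of three obvious obstructions, contracting the edges that lie in no triangle leaves only components of bounded size, and the pigeonhole principle then applies. We also recover their algorithm, and we extend the finiteness statement to all δ < 2.

## 1. Introduction

Graphs are finite and simple, and *class* means minor-closed class. A graph $G$ has $v(G)$ vertices, $e(G)$ edges and *density* $\rho(G)=e(G)/v(G)$. The *limiting density* of an infinite class $\mathcal G$ is
$$d(\mathcal G)=\limsup_{n\to\infty}\ \max\{\rho(G): G\in\mathcal G,\ v(G)=n\}.$$
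Finite classes have $d=-\infty$. The limit is known to exist [2], but we do not need this.

### The obstructions

Let $\langle H\rangle$ be the class of all minors of the graphs $kH$, $k\ge1$, where $kH$ is the disjoint union of $k$ copies of $H$. Clearly $d(\langle H\rangle)\ge\rho(H)$. Each of the following five classes consists of all minors of a minor-increasing sequence of graphs.

| Class | $k$-th graph | Densities tend to |
|---|---|---|
| $\mathcal S$ | the star $S_k$ with $k$ edges | $1$ |
| $\mathcal P$ | the path $P_k$ with $k$ edges | $1$ |
| $\mathcal D$ | the daisy $D_k$: $k$ triangles sharing one vertex | $3/2$ |
| $\mathcal C$ | the chain $C_k$: $P_k$ with each edge extended to a triangle by its own new vertex | $3/2$ |
| $\mathcal M$ | the book $M_k$: $k$ triangles sharing one edge | $2$ |

A *2-tree* is obtained from a triangle by repeatedly adding a vertex adjacent to both ends of an edge. Call a connected graph on at least three vertices a *2-cactus* if all its blocks are 2-trees. Its *type* is the list of orders of its non-triangle blocks. Its *weight* is $q=\sum_B(v(B)-3)$, summed over its blocks. Since $e(B)=2v(B)-3$, a 2-cactus satisfies
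$$2e=3v-3+q. \tag{1}$$

Let $\mathcal A$ consist of $K_4$ and the 2-cacti of weight 3 with no triangle block. The latter have type $(6)$, $(5,4)$ or $(4,4,4)$. These are the 30 graphs drawn in [4], and all have density $3/2$.

The types of weight at most 2 are $\varnothing$, $(4)$, $(5)$ and $(4,4)$. With $b$ triangle blocks, the density is $(3b+a)/(2b+c)$, where $(a,c)$ is $(0,1)$, $(5,4)$, $(7,5)$ or $(10,7)$ respectively.

Define a finite set $\mathcal F_\delta$ of connected graphs of density greater than $\delta$ as follows.

- For $0\le\delta<1$, it consists of $K_3$ and the trees on $\lfloor 1/(1-\delta)\rfloor+1$ vertices.
- For $1\le\delta<3/2$, it consists of $\mathcal A$ and, for each of the four types of weight at most 2, the 2-cacti with the least number of triangle blocks that makes the density exceed $\delta$. This number is $\max\{0,\,1+\lfloor(c\delta-a)/(3-2\delta)\rfloor\}$.

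Write $\min\mathcal F_\delta$ for the set of minor-minimal members of $\mathcal F_\delta$.

**Theorem 1** (Kominatos, Mahmoud and Thilikos [4]). *In each case below, a class $\mathcal G$ satisfies the inequality if and only if it contains a listed class. The listed classes are exactly the inclusion-minimal classes satisfying the inequality.*

- **(a)** $d(\mathcal G)>\delta$, *where* $0\le\delta<1$: $\ \mathcal S$, *and* $\langle F\rangle$ *for* $F\in\min\mathcal F_\delta$.
- **(b)** $d(\mathcal G)\ge1$: $\ \mathcal S$, $\mathcal P$, $\langle K_3\rangle$.
- **(c)** $d(\mathcal G)>\delta$, *where* $1\le\delta<3/2$: $\ \mathcal D$, $\mathcal M$, *and* $\langle F\rangle$ *for* $F\in\min\mathcal F_\delta$.
- **(d)** $d(\mathcal G)\ge3/2$: $\ \mathcal D$, $\mathcal M$, $\mathcal C$, *and* $\langle F\rangle$ *for* $F\in\mathcal A$.

### Previous work

Eppstein [2] determined the limiting densities below $3/2$ and found the four types above. McDiarmid and Przykucki [6] determined the limiting densities below 2. Eppstein, and Kapadia and Norin [3], also showed how to find dense repetitive graphs in an arbitrary proper class, using a separator theorem and graph minor theory respectively.

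The only proof of Theorem 1 that I know of is the one in [4, Section 3]. For (a), (c) and (d), it obtains a bounded hitting set from the Erdős–Pósa property of planar minors, which Robertson and Seymour derived from their grid theorem [7]. For (c) and (d), three further lemmas control how the rest of the graph attaches to this set. The components are then divided into "rich" and "poor" ones, and three kinds of edges are counted.

### What is new

Lemma 2 and Proposition 3 replace the Erdős–Pósa theorem and the whole hitting-set analysis, for all four cases at once. Apart from basic facts about blocks and minors, our proof of Theorem 1 uses only Dirac's theorem [1]: a chordal graph has a *simplicial* vertex, that is, one whose neighbours are pairwise adjacent.

Several ingredients are known.

- Contracting edges that lie in few triangles is a classical device, going back to Mader [5]. It is used in [4] after the hitting set has been removed. Our point is that doing it first makes the hitting set unnecessary.
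- The potential $e-\lambda v$ appears in [3].
- The pigeonhole step is used in [6] for densities below 1.
- Lemma 4, which identifies the graphs in the lists, is essentially in [2] and [4]. We prove it in full, using the chordality argument of [4].

Section 2 is the complete proof of Theorem 1. Section 3 derives the $2^{\mathrm{poly}(n)}$ algorithm of [4] directly. It does not need the excluded minors of the listed classes, so we do not revisit that part of [4] or the fixed-δ linear-time tests based on it. Section 4 proves a new case of a conjecture in [4]: the obstruction sets remain finite up to density 2.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $G$ be a connected graph.*

1. *If $G$ has no $S_k$ or $P_k$ minor, then $v(G)\le k^k$.*
2. *If every edge of $G$ lies in a triangle and $G$ has no $D_k$, $M_k$ or $C_k$ minor, then $v(G)\le(2k^2)^{2k}$.*

*Proof.* A connected graph with maximum degree less than $a$ and diameter less than $b$ has at most $a^b$ vertices. This gives part 1. For part 2 we bound the degree and the diameter.

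Fix a vertex $x$, and let $W$ be the vertex set of a maximal matching in $G[N(x)]$. Then $|W|<2k$, since there is no $D_k$. Every $y\in N(x)\setminus W$ has a neighbour in $N(x)$, because $xy$ lies in a triangle. By maximality this neighbour is in $W$. Each vertex of $W$ has fewer than $k$ neighbours in $N(x)$, since there is no $M_k$. Hence $\deg x\le k|W|<2k^2$.

Suppose $x_1x_2\dots x_{2k}$ is a shortest path between its ends. For $1\le i\le k$, choose a common neighbour $y_i$ of $x_{2i-1}$ and $x_{2i}$. As the path is shortest, the $y_i$ lie off the path and are distinct. Contracting the edges $x_{2i}x_{2i+1}$ gives a $C_k$ minor, a contradiction. So the diameter is less than $2k$. ∎

**Proposition 3.** *Let $\mathcal G$ be a class such that either*

1. *$d(\mathcal G)>0$ and $\mathcal G$ contains neither $\mathcal S$ nor $\mathcal P$, or*
2. *$d(\mathcal G)>1$ and $\mathcal G$ contains none of $\mathcal D,\mathcal M,\mathcal C$.*

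*Then there is a connected graph $H$ with $\langle H\rangle\subseteq\mathcal G$ and $\rho(H)=d(\mathcal G)$. In case 2, $H$ can be chosen with every edge in a triangle.*

*Proof.* In case 1, let $\mathcal H$ be the set of connected graphs in $\mathcal G$. In case 2, let it be the set of connected graphs in $\mathcal G$ with every edge in a triangle, including $K_1$. By Lemma 2, $\mathcal H$ is finite up to isomorphism.

Take any $\lambda<d(\mathcal G)$, with $\lambda\ge1$ in case 2. The function
$$\sigma(G)=e(G)-\lambda v(G)$$
is unbounded above on $\mathcal G$. Contracting an edge that lies in no triangle removes exactly one vertex and one edge, so in case 2 it does not decrease $\sigma$. In both cases, therefore, $\sigma$ is unbounded above on those graphs in $\mathcal G$ whose components all belong to $\mathcal H$.

Now $\sigma$ is additive over components and $\mathcal H$ is finite. So some $H\in\mathcal H$ with $\sigma(H)>0$ occurs arbitrarily many times as a component of a graph in $\mathcal G$. Thus $\langle H\rangle\subseteq\mathcal G$ and $\rho(H)>\lambda$.

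Letting $\lambda$ tend to $d(\mathcal G)$, we see that a densest $H\in\mathcal H$ with $\langle H\rangle\subseteq\mathcal G$ has $\rho(H)\ge d(\mathcal G)$. Conversely, $\rho(H)\le d(\langle H\rangle)\le d(\mathcal G)$. ∎

**Lemma 4.** *Let $H\ne K_1$ be a connected graph with every edge in a triangle. If $H$ has no minor in $\mathcal A$, then $H$ is a 2-cactus of weight at most 2.*

*Proof.* Suppose $H$ has an induced cycle of length at least 4. Extend three consecutive edges of the cycle to triangles. Their third vertices lie off the cycle. If two of these coincide, that vertex has three neighbours on the cycle, which gives a $K_4$ minor. Otherwise, contracting the other edges of the cycle gives a 2-tree on six vertices as a minor. Both graphs are in $\mathcal A$, so $H$ is chordal.

Every block is therefore 2-connected, chordal and $K_4$-free. In such a graph on more than three vertices, a simplicial vertex has degree exactly 2, and deleting it preserves all three properties. By induction, every block is a 2-tree.

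In a non-triangle block, contracting an edge at the last-added vertex of that 2-tree lowers the weight by one. If $H$ had weight at least 3, we could lower it to exactly 3 and then contract each triangle block to a vertex. This would give a member of $\mathcal A$. ∎

**Proof of Theorem 1.** Every listed class satisfies its inequality, and hence so does every class containing it. Conversely, suppose that $\mathcal G$ satisfies the inequality but contains no listed class. Note that $\langle F\rangle\subseteq\langle H\rangle$ whenever $F$ is a minor of $H$. In particular, in (a) and (c), $\mathcal G$ contains no $\langle F\rangle$ with $F\in\mathcal F_\delta$.

*Cases (a) and (b).* The class $\mathcal G$ contains neither $\mathcal S$ nor $\mathcal P$. In (a), this is because $\mathcal F_\delta$ contains a path $F$, and $\langle F\rangle\subseteq\mathcal P$. Take $H$ from Proposition 3. Since $\langle K_3\rangle\not\subseteq\mathcal G$, the graph $H$ is a tree, and $d(\mathcal G)=1-1/v(H)$. In (b) this is a contradiction. In (a) it gives $v(H)>1/(1-\delta)$, so $H$ has a subtree in $\mathcal F_\delta$, again a contradiction.

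*Cases (c) and (d).* The class $\mathcal G$ contains none of $\mathcal D,\mathcal M,\mathcal C$. In (c), this is because $\mathcal F_\delta$ contains a chain $F$, and $\langle F\rangle\subseteq\mathcal C$. Take $H$ from case 2 of Proposition 3. It has no minor in $\mathcal A$, so by Lemma 4 it is a 2-cactus of weight at most 2. By (1), $d(\mathcal G)=\rho(H)<3/2$. In (d) this is a contradiction. In (c) we have $\rho(H)>\delta$, so contracting surplus triangle blocks gives a minor of $H$ in $\mathcal F_\delta$, again a contradiction.

*Minimality.* It remains to check that the classes in each list are pairwise incomparable. For connected $F$, we have $\langle F\rangle\subseteq\langle F'\rangle$ only if $F$ is a minor of $F'$. The set $\min\mathcal F_\delta$ is an antichain by definition. So is $\mathcal A$: members of equal order have equally many edges, 2-cacti have no $K_4$ minor, and the members of order $6,8,10$ have largest blocks of order $6,5,4$ respectively.

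A class $\langle F\rangle$ has components of bounded order, so it contains none of the five named classes. The remaining inclusions fail for the following reasons.

- $\mathcal S$ excludes $2K_2$, which lies in every other class in (a) and (b).
- $\mathcal P$ excludes $S_3$ and $K_3$.
- $\mathcal D$ and $\mathcal M$ exclude $2K_3$, which lies in every other class in (c) and (d).
- $\mathcal D$ and $\mathcal C$ exclude the 4-cycle, which lies in $\mathcal M$ and in $\langle F\rangle$ for every $F\in\mathcal A$.
- $\mathcal M$ excludes $D_3$, since a book has no three disjoint edges.
- $\mathcal C$ excludes $D_3$. A model of $D_3$ in a chain would give three triangles of the chain, each with exactly one vertex in the central branch set. But a connected set meeting the outer two contains two vertices of the middle one. ∎

## 3. The algorithm

**Corollary 5** ([4]). *Let $\mathcal Z$ be a finite set of graphs with $n\ge1$ vertices in total, and let $\mathcal G$ be the class of graphs with no minor in $\mathcal Z$. In time $2^{O(n^4)}$ one can either compute $d(\mathcal G)$ or report correctly that $d(\mathcal G)\ge3/2$.*

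*Proof.* If some member of $\mathcal Z$ is edgeless, then $\mathcal G$ is finite. Assume otherwise.

*Testing containment.* A model of $Z\in\mathcal Z$ meets at most $n$ components. So $\langle H\rangle\subseteq\mathcal G$ if and only if $nH\in\mathcal G$.

Similarly, if $\mathcal X$ is one of the five named classes, with sequence $(X_k)$, then $\mathcal X\subseteq\mathcal G$ if and only if $X_n\in\mathcal G$. To see this, take a model of $Z\in\mathcal Z$ in $X_k$ with $k>n$, and enlarge its branch sets until they partition the vertices.

- In a book, some vertex off the common edge is not a singleton branch set. It can be deleted.
- In the other four cases, extend spanning trees of the branch sets to a spanning tree of $X_k$, adding fewer than $n$ edges. Some block contains no added edge. It lies within one branch set and can be contracted.

Either way, $Z$ is a minor of $X_{k-1}$, and by induction of $X_n$.

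By Theorem 1, we can now test whether $d(\mathcal G)>0$, $d(\mathcal G)\ge1$, $d(\mathcal G)>1$ and $d(\mathcal G)\ge3/2$. This leaves the ranges $(0,1)$ and $(1,3/2)$.

*Bounding the witness.* In the first range, the graph $H$ of Proposition 3 is a tree with no $S_n$ or $P_n$ minor. In the second, it is a 2-cactus of weight at most 2 with no $D_n$ or $C_n$ minor, and at most two contractions make all its blocks triangles.

The resulting graph has fewer than $n$ end-blocks, since contracting all other blocks gives a star or a daisy. Every path in its block tree contains fewer than $n$ blocks, since these form a path or a chain. So it has at most $n^2$ blocks, and $v(H)\le2n^2+3$.

Hence, in these two ranges,
$$d(\mathcal G)=\max\{\rho(H): v(H)\le2n^2+3,\ nH\in\mathcal G\}.$$
There are $2^{O(n^4)}$ candidates. Each membership test takes time $2^{O(n^3\log n)}$, by trying all assignments of vertices to branch sets. ∎

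## 4. Finiteness up to density 2

It is conjectured in [4] that both kinds of obstruction set are finite for every rational δ, and the interval $[3/2,2)$ is proposed there as the next step. Our argument gives finiteness on this interval once triangles are replaced by larger pieces, although it does not give explicit lists. In this section only, we use the Graph Minor Theorem [8]: every set of graphs has finitely many minor-minimal members, up to isomorphism.

**Theorem 6.** *For $1<\delta<2$, there are finitely many minimal classes with $d>\delta$, and finitely many minimal classes with $d\ge\delta$.*

*Proof.* Call a number *large* if it is greater than $\delta$ (for the first statement) or at least $\delta$ (for the second). Let $t\ge2$ be the least integer such that $\gamma=2-1/t$ is large. Every large number exceeds $\alpha=2-1/(t-1)$.

A *piece* is a 2-connected graph $T$ with $3\le v(T)\le t+1$ and $e(T)\ge\gamma(v(T)-1)$. For vertices $x,y$ of $T$, possibly equal, form $(T,x,y)^k$ from $k$ copies of $T$ by identifying $y$ in each copy with $x$ in the next. The minors of these graphs, over all $k$, form a class of limiting density at least $\gamma$. Let $\mathfrak L$ be the finite list consisting of these classes and $\mathcal M$.

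Suppose that $d(\mathcal G)$ is large and $\mathcal G$ contains no member of $\mathfrak L$. We establish the two facts used in the proof of Proposition 3.

**Claim 1.** *If an edge $uv$ of $G$ lies in no subgraph that is a piece, then for $\lambda\ge\alpha$ some proper contraction of $G$ does not decrease $e-\lambda v$.*

Start with $Y=\{u,v\}$. Repeatedly add a vertex with at least two neighbours in $Y$, until there is none or $|Y|=t+1$. (This is a *2-plant* in the sense of [6].) Put $s=|Y|-1$. Then $G[Y]$ has at least $2s-1$ edges and is 2-connected unless $s=1$.

Since $G[Y]$ is not a piece, $s<t$ and $e(G[Y])=2s-1\le\alpha s$. In particular, no outside vertex has two neighbours in $Y$. So contracting $Y$ removes exactly $s$ vertices and $2s-1$ edges, which proves the claim.

**Claim 2.** *The connected graphs $G\in\mathcal G$ with every edge in a piece have bounded order.*

Since $K_{2,j+1}$ has an $M_j$ minor, we can choose $k$ so that $\mathcal G$ excludes $K_{2,k}$ and every $(T,x,y)^k$. Let $m$ be $k$ times the number of isomorphism types of triples $(T,x,y)$.

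Fix a vertex $x$. For each neighbour $y$, choose a piece $T_y$ containing the edge $xy$. The graphs $T_y-x$ are connected and have at most $t$ vertices. A maximal disjoint family of them has fewer than $m$ members, since otherwise the pigeonhole principle gives some $(T,x,x)^k$. The vertex set $W$ of this family has size less than $mt$ and meets every $T_y-x$. So in $G-x$, every neighbour of $x$ is within distance $t-1$ of $W$.

For $w\in W$, take a breadth-first tree from $w$ in $G-x$. Keep only its paths from $w$ to neighbours of $x$ at depth less than $t$. The resulting tree has fewer than $k$ leaves other than $w$; otherwise, contracting the rest of it and adding $x$ gives a $K_{2,k}$ minor. So it has at most $kt$ vertices. Hence $\deg x\le mkt^2$.

Now suppose that $G$ has a shortest path $Q$ of length $(2t+1)m$. Choose pieces $T_1,\dots,T_m$ through every $(2t+1)$-st edge of $Q$. Pieces have diameter at most $t$, so these are disjoint and meet $Q$ within disjoint intervals. Let $a_i$ and $b_i$ be the first and last vertices of $Q$ in $T_i$. Some $k$ of the triples $(T_i,a_i,b_i)$ are isomorphic. Contracting the other pieces, and the subpaths of $Q$ from each $b_i$ to $a_{i+1}$, gives an excluded graph $(T,x,y)^k$ as a minor. Thus the diameter is also bounded, which proves the claim.

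By the two claims, the proof of Proposition 3 applies with pieces in place of triangles and with $\alpha\le\lambda<d(\mathcal G)$. It gives a graph $H$ of large density with $\langle H\rangle\subseteq\mathcal G$.

By the Graph Minor Theorem, there are finitely many minor-minimal graphs $F$ of large density, and one of them is a minor of $H$. Thus every class of large limiting density contains a member of $\mathfrak L$ or one of these finitely many classes $\langle F\rangle$. All these classes have large limiting density, so every minimal class is among them. ∎
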